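\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf ALL-ORDER QCD RESULTS}\\
{\bf FOR THE SINGLET ELLIS-JAFFE SUM RULE}\\
\vspace*{8mm}
{\bf ABSTRACT}
\end{center}
\noindent
The singlet part of the Ellis-Jaffe sum rule is known through $O(\alpha_s^3)$. We calculate in closed form the term with the highest power of the number of flavours in every order. This gives new exact contributions at $O(\alpha_s^4)$ and beyond. We also derive an all-order Crewther-type relation for the $Q^2$-dependence of this sum rule, valid for any number of flavours. Both results are checked against existing multiloop calculations.

\vspace*{8mm}
{\bf 1. Introduction}

Polarized deep-inelastic scattering (DIS) gives access to two sum rules (SRs): the Bjorken SR, $BjpSR=\int_0^1g_1^{p-n}(x,Q^2)dx$, and the Ellis-Jaffe SR, $EJSR=\int_0^1g_1^{p(n)}(x,Q^2)dx$. The singlet part of the latter measures the quark contribution to the nucleon spin. The data lie at moderate $Q^2$, where higher-order QCD corrections matter.

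Ref.~\cite{Kat94} reviewed estimates of the $O(\alpha_s^4)$ term of the $BjpSR$ and of the $O(\alpha_s^3)$ term of the singlet $EJSR$. It also discussed the generalized Crewther relation of Ref.~\cite{BK}. Both terms have since been calculated \cite{BCK,LRV}, and the relation has been derived to all orders \cite{Cr,BKM}. The singlet channel remains less well understood. Its anomalous dimension is known at five loops \cite{CC}, but beyond three loops we know only of estimates for its coefficient function \cite{CP}.

We obtain two all-order results in this channel. The first is the exact sum rule at leading order in $1/f$, where $f$ is the number of massless flavours (Sections 3 and 4). The second is a singlet counterpart of the generalized Crewther relation (Section 5). We do not obtain the complete $O(\alpha_s^4)$ coefficient.

\vspace*{4mm}
{\bf 2. The non-singlet Bjorken SR}

We use the $\overline{MS}$ coupling $a=\alpha_s(Q^2)/\pi$ and put $N=T_Ff$. The $\beta$-function is $\beta(a)=da/d\ln Q^2=-\beta_0a^2-\beta_1a^3-\dots$, with
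\[
\beta_0=\tfrac{11}{12}C_A-\tfrac13N,\qquad
\beta_1=\tfrac{17}{24}C_A^2-\tfrac5{12}C_AN-\tfrac14C_FN .
\]
The quark part of $\beta_0$ is denoted by $b=-N/3$. Power corrections are omitted throughout.

We need two known limits of the coefficient function in $BjpSR=\frac16|g_A/g_V|\,C_{NS}(a)$. For $f\to\infty$ at fixed $ba$ one has \cite{BK}
\begin{equation}
\begin{split}
C_{NS}&=1-C_Fa\sum_{n\ge0}(ba)^nS_n^{NS}+O(1/f^2),\\
S_n^{NS}&=\frac{d^n}{du^n}\left[\frac{e^{5u/3}(3+u)}{(1-u^2)(4-u^2)}\right]_{u=0}.
\end{split}
\label{ns}
\end{equation}
The terms that contain no colour factor other than $C_F$ are \cite{BCK}
\begin{equation}
C_{NS}\to1-\tfrac34C_Fa+\tfrac{21}{32}(C_Fa)^2-\tfrac3{128}(C_Fa)^3
-\left(\tfrac{4823}{2048}+\tfrac38\zeta_3\right)(C_Fa)^4+\dots
\label{qu}
\end{equation}
By the Crewther relation, this series is the inverse of the corresponding part of the Adler function.

\vspace*{4mm}
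{\bf 3. The singlet Ellis-Jaffe SR}

We normalize the singlet axial current as in Ref.~\cite{Lar93}, so that
\begin{equation}
\partial_\mu J^5_\mu=\tfrac14Na\,\epsilon_{\mu\nu\rho\sigma}G^c_{\mu\nu}G^c_{\rho\sigma},
\qquad \frac{dJ^5_\mu}{d\ln\mu^2}=\gamma(a)J^5_\mu .
\label{anom}
\end{equation}
Its nucleon matrix element is $\Delta\Sigma(Q^2)=\Delta\Sigma_{inv}\exp\int_0^a(\gamma/\beta)\,da'$. As in Ref.~\cite{Kat94}, the sum rule can be written in two ways:
\begin{equation}
EJ_{SI}=\tfrac12\langle e^2\rangle\,\widehat C_{SI}(a)\,\Delta\Sigma_{inv}
=\tfrac12\langle e^2\rangle\,C_{SI}(a)\,\Delta\Sigma(Q^2).
\end{equation}
Here $\langle e^2\rangle$ is the mean squared quark charge, $\widehat C_{SI}=1+\sum d_na^n$ and $C_{SI}=1+\sum c_na^n$. The coefficients with $n=1,2,3$ were found in Refs.~\cite{Kod,Lar94,LRV}.

Eq.~(\ref{ns}) does not give the large-$f$ limit of these series. Pure singlet diagrams with two chains of quark bubbles contribute at the same order. Such diagrams were studied in Ref.~\cite{SMMS}, where their infrared renormalon poles were extracted for the singlet structure functions. To obtain the perturbative coefficients one needs the complete Borel transform.

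Our first result is
\begin{equation}
\begin{split}
\widehat C_{SI}&=1-C_Fa\sum_{n\ge0}(ba)^n\left(S_n^{NS}+S_n^{PS}\right)+O(1/f^2),\\
S_n^{PS}&=\frac{d^n}{du^n}\left[\frac{e^{5u/3}\,h(u)}{1+u}\right]_{u=0},
\end{split}
\label{main}
\end{equation}
where, with $s=u(1+u)$,
\begin{equation}
h(u)=\sum_{m\ge1}(-1)^{m+1}\left[\frac1{(m-u)^2}+\frac1{(m+1+u)^2}\right]+\frac{5-s}{(2-s)^2}.
\label{h}
\end{equation}
For the second form of the sum rule,
\begin{equation}
\begin{split}
C_{SI}&=\widehat C_{SI}+\tfrac94C_Fa\,R(-ba)+O(1/f^2),\\
R(\varepsilon)&=\frac{\Gamma(4-2\varepsilon)}{3\,\Gamma(3-\varepsilon)\Gamma(1+\varepsilon)\Gamma^2(2-\varepsilon)} .
\end{split}
\label{ms}
\end{equation}
These formulae are derived in Section 4. The expansions
\begin{align*}
h&=\tfrac94+(3\zeta_3-1)u+\tfrac{75}{16}u^2+\left(\tfrac{15}2\zeta_5-\tfrac{35}{16}\right)u^3+\tfrac{465}{64}u^4+\dots,\\
R&=1-\tfrac16\varepsilon-\tfrac{13}{12}\varepsilon^2+\left(2\zeta_3-\tfrac{15}8\right)\varepsilon^3
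+\left(3\zeta_4-\tfrac13\zeta_3-\tfrac{125}{48}\right)\varepsilon^4+\dots
\end{align*}
give the table below.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|}\hline
$n$ & $S_n^{NS}$ & $S_n^{PS}$ & $d_{n+1}/f^n$ & $c_{n+1}/f^n$\\ \hline
0 & $\frac34$ & $\frac94$ & $-4$ & $-1$\\ \hline
1 & $\frac32$ & $\frac12+3\zeta_3$ & $1.2458$ & $1.1625$\\ \hline
2 & $\frac{115}{24}$ & $\frac{271}{24}+4\zeta_3$ & $-0.7738$ & $-0.8640$\\ \hline
3 & $\frac{605}{36}$ & $\frac{47}{24}+13\zeta_3+45\zeta_5$ & $0.5003$ & $0.5077$\\ \hline
4 & $\frac{1867}{24}$ & $\frac{50573}{216}+\frac{32}9\zeta_3+120\zeta_5$ & $-0.4533$ & $-0.4528$\\ \hline
\end{tabular}\\[2mm]
The large-$f$ coefficients of the singlet $EJSR$.\\
The last two columns are the limits $f\to\infty$ for $SU(3)$.
\end{center}

The first three rows test the calculation, since no known coefficient enters the derivation of $h$. For $SU(3)$ they give
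\[
d_1\to-4,\qquad d_2\to\left(\tfrac49+\tfrac23\zeta_3\right)f,\qquad
d_3\to-\left(\tfrac{193}{324}+\tfrac4{27}\zeta_3\right)f^2 .
\]
Eq.~(19) of Ref.~\cite{LRV} has the leading terms
\[
\frac{\frac83f}{-\frac23f},\qquad
\frac{\left(\frac{16}{81}+\frac8{27}\zeta_3\right)f^3}{\left(-\frac23f\right)^2},\qquad
\frac{\left(\frac{386}{2187}+\frac{32}{729}\zeta_3\right)f^5}{\left(-\frac23f\right)^3},
\]
which agree exactly. The rows with $n\ge3$ are new. In particular,
\begin{align}
d_4&=\left(\tfrac{1351}{11664}+\tfrac{13}{162}\zeta_3+\tfrac5{18}\zeta_5\right)f^3+O(f^2),\nonumber\\
c_4&=\left(\tfrac{4189}{46656}+\tfrac{35}{324}\zeta_3+\tfrac5{18}\zeta_5\right)f^3+O(f^2),\nonumber\\
d_5&=-\tfrac1{972}\left(\tfrac{8422}{27}+\tfrac{32}9\zeta_3+120\zeta_5\right)f^4+O(f^3),\nonumber\\
c_5&=-\tfrac1{972}\left(\tfrac{549133}{1728}+\tfrac{155}{36}\zeta_3-\tfrac{27}4\zeta_4+120\zeta_5\right)f^4+O(f^3).
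\label{new}
\end{align}
The coefficient $c_4$ is a cubic polynomial in $f$. Its constant term equals the non-singlet one of Ref.~\cite{BCK}, and its cubic term is given above. The pure singlet terms linear and quadratic in $f$ remain unknown.

Eq.~(\ref{h}) also fixes the large-order behaviour in this limit. The Borel transform in Eq.~(\ref{ns}) has four simple poles. The singlet one has a simple pole at $u=-1$ and double poles at all other non-zero integers. Since $h(u)\simeq\frac43(1-u)^{-2}$ near $u=1$,
\[
S_n^{NS}+S_n^{PS}\sim\tfrac23e^{5/3}(n+1)!\qquad(n\to\infty).
\]
The order of the pole at $u=1$ agrees with the anomalous dimension of the twist-four operator \cite{tw4}. Its exponent $(\frac{32}9+\frac23f)/(11-\frac23f)$ tends to $-1$ at large $f$, whereas the non-singlet exponent tends to zero.

For $f=3$ we can offer only an estimate. Replacing $b$ by $\beta_0$ in the bubble chains \cite{BG}, but not in the quark box, gives
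\[
d_{n+1}\approx-\tfrac43\left(\tfrac94\right)^n\left(S_n^{NS}-\tfrac29S_n^{PS}\right).
\]
The two terms largely cancel, which suggests why the singlet coefficients are small, as noted in Ref.~\cite{Kat94}. One finds $d_2\approx-1.8$ and $d_3\approx-8.2$, against the exact values $-0.55$ and $-4.45$. The next value, $d_4\approx-38$, should therefore be read as an order of magnitude. Table 3 of Ref.~\cite{CP} corresponds to $d_4\approx-29$.

\vspace*{4mm}
{\bf 4. The light-by-light kernel}

{\it The diagrams.} Absorb the coupling into the gluon field and sum the quark bubbles into the gluon propagator. This replaces $a$ by
\[
\bar a(k^2)=\frac{a}{1+ba\left[\ln(k^2/Q^2)-\frac53\right]} .
\]
Each propagator then counts as $1/f$. Each remaining quark loop and each gluon vertex counts as $f$, and ghost loops are not enhanced. Shrink the quark loops and the open quark line to points. If the resulting graph has $\ell$ loops, the diagram is at most $O(f^{-\ell})$.

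A diagram that falls apart on cutting one gluon vanishes by colour conservation. So for $\ell=1$ the graph is a single cycle through the open line. Every other point of the cycle is a quark loop with two gluons and at least one photon. A loop with two gluons and one photon vanishes by Furry's theorem. Two cases remain. Either both photons are on the open line, which gives Eq.~(\ref{ns}), or both are on a quark box joined to that line by two gluons.

We work in Euclidean space, write $\hat p=p_\mu\gamma_\mu$, and put the external quark at zero momentum \cite{GLT}. The Born amplitude is $t_{\mu\nu}(q)=2i\gamma_{[\mu}\gamma_\nu\gamma_{\rho]}q_\rho/Q^2$. In the box diagram both gluons carry the same momentum $k$, and the open line supplies $t_{\beta\alpha}(k)=-t_{\alpha\beta}(k)$. Projecting on the Born structure contracts the box with
\[
E_{\mu\nu}^{\alpha\beta}=\epsilon_{\mu\nu\rho\sigma}\epsilon_{\alpha\beta\kappa\sigma}\,q_\rho k_\kappa ,
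\]
and the Born term itself gives $E^{\mu\nu}_{\mu\nu}|_{k=q}=6Q^2$.

Let $p_1=p$, $p_2=p+q$, $p_3=p+k$, $p_4=p+q+k$ and $y_i=p_i^2$. The two box topologies are
\begin{align*}
B_1&=E_{\mu\nu}^{\alpha\beta}\,
\frac{{\rm tr}[\hat p_1\gamma_\nu\hat p_2\gamma_\mu\hat p_1\gamma_\beta\hat p_3\gamma_\alpha]}{y_1^2y_2y_3},\\
B_2&=E_{\mu\nu}^{\alpha\beta}\,
\frac{{\rm tr}[\hat p_1\gamma_\beta\hat p_3\gamma_\nu\hat p_4\gamma_\alpha\hat p_2\gamma_\mu]}{y_1y_2y_3y_4}.
\end{align*}
The six orderings sum to $2(2B_1+B_2)$. There is a factor $-1$ for the loop and $\frac12$ for the identical gluons. Relative to the Born term, the pure singlet amplitude is therefore
\begin{equation}
\frac{C_FN}6\int\frac{d^4k\,d^4p}{(2\pi)^8}\,(4\pi^2\bar a)^2\,\frac{2B_1+B_2}{k^6}
=C_FN\int\frac{dk^2}{k^2}\,\bar a^2(k^2)\,w(\tau),
\label{amp}
\end{equation}
where $\tau=k^2/Q^2$ and
\[
w(\tau)=\frac1{96k^2}\int p^2dp^2\,\langle2B_1+B_2\rangle .
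\]
The brackets denote the average over the directions of $q$ and $k$.

The logarithmic divergence of each box is a momentum-independent tensor, and so is any ambiguity of its regularization. Contracted with $E$, such a tensor is proportional to $q\cdot k$ and averages to zero. We may thus work in four dimensions and shift $p$ freely, and no prescription for $\gamma_5$ is needed. We calculate
\[
M(u)=\int_0^\infty d\tau\,\tau^{-u-1}w(\tau)=M_1+M_2,\qquad-1<{\rm Re}\,u<0,
\]
where $M_i$ is the contribution of $B_i$.

{\it The first box.} We use
\[
\epsilon_{\mu\nu\rho\sigma}q_\rho\,\gamma_\nu\hat p_2\gamma_\mu
=\pm2\left[(q\cdot p_2)\gamma_\sigma-p_{2\sigma}\hat q\right]\gamma_5
\]
and the same identity, with the same sign, for the gluon pair. The two angular averages then factorize. With $x=p^2/Q^2$, define
\[
\left\langle\frac{(q\cdot p_2)\delta_{\sigma\rho}-p_{2\sigma}q_\rho}{y_2}\right\rangle
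=\phi_L(x)\frac{p_\sigma p_\rho}{p^2}+\phi_T(x)\left(\delta_{\sigma\rho}-\frac{p_\sigma p_\rho}{p^2}\right).
\]
The Chebyshev expansion of $1/y_2$ gives
\[
(\phi_L,\phi_T)=\left(\frac{3-x}4,\ \frac{9-5x}{12}\right)\ \ (x<1),\qquad
\left(\frac{3x-1}{4x^2},\ \frac{3x+1}{12x^2}\right)\ \ (x>1).
\]
The trace yields
\[
\langle B_1\rangle=\frac{16}{p^2}\left[\phi_L(x)\phi_L(x/\tau)-3\phi_T(x)\phi_T(x/\tau)\right].
\]
The Mellin transforms $\tilde\phi(u)=\int_0^\infty dx\,x^{-u-1}\phi(x)$ are
\[
\tilde\phi_L=-\frac{3/2}{s(2-s)},\qquad\tilde\phi_T=-\frac{3/2+u}{s(2-s)} .
\]
Since $s$ is invariant under $u\to-1-u$,
\begin{equation}
M_1=\tfrac13\left[\tilde\phi_L(u)\tilde\phi_L(-1-u)-3\tilde\phi_T(u)\tilde\phi_T(-1-u)\right]=\frac1{s(2-s)^2}.
\label{M1}
\end{equation}

{\it The second box.} Write
\[
E^{\alpha\beta}_{\mu\nu}=q\cdot k\,(\delta_{\alpha\mu}\delta_{\beta\nu}-\delta_{\alpha\nu}\delta_{\beta\mu})
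-k_\nu(\delta_{\alpha\mu}q_\beta-\delta_{\beta\mu}q_\alpha)
+k_\mu(\delta_{\alpha\nu}q_\beta-\delta_{\beta\nu}q_\alpha)
\]
and use $\gamma_\mu\hat p\gamma_\mu=-2\hat p$. The two terms with $q\cdot k$ cancel. The other four are mapped into one another by $q\to-q$ and $k\to-k$, combined with shifts of $p$. Hence $B_2$ may be replaced by $16X/(y_1y_2y_3y_4)$, where
\begin{align*}
X=\tfrac12{\rm tr}[\hat p_1\hat q\hat p_3\hat k\hat p_4\hat p_2]
={}&Q^2k^2(Q^2+k^2)-Q^2k^2(y_1+y_2+y_4)\\
&+k^2y_2(y_4-y_3)+Q^2y_2(y_1-y_3)+y_2(y_2y_3-y_1y_4).
\end{align*}
Put $Q^2=1$. The contribution to $w$ is $\frac16$ of the average of
\[
\frac1{\tau}\int\frac{d^4p}{\pi^2}\,\frac{X}{y_1y_2y_3y_4},
\]
and it has three parts.

(i) The first term of $X$ gives $(1+\tau)$ times the scalar box. Its Mellin transform follows from the known two-loop integral \cite{Kaz}
\[
F(u)=\int\frac{d^4k\,d^4p}{\pi^4\,y_1y_2y_3y_4\,(k^2)^{1+u}}=\frac{2\Psi(u)}u,\qquad|{\rm Re}\,u|<1,
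\]
\[
\Psi(u)=\sum_{m\ge1}(-1)^{m+1}\left[\frac1{(m-u)^2}-\frac1{(m+u)^2}\right],
\]
and equals $F(u)+F(1+u)$. Shifting $m$ gives $\Psi(1+u)=u^{-2}-(1+u)^{-2}-\Psi(u)$. Therefore
\[
F(u)+F(1+u)=\frac{2\Psi(u)}s+\frac2{s^2}+\frac2{s(1+u)^2}.
\]

(ii) The second term gives three triangles. Each averages to
\[
\int_0^\infty\frac{dy}{\max(y,1)\max(y,\tau)},
\]
whose Mellin transform is $1/s^2$. They contribute $-3/s^2$.

(iii) The remaining terms are one-loop two-point integrals, which we evaluate with dimensional regularization. Up to a constant multiple of $q\cdot k$, their sum is
\[
\tau\ln\frac{(q+k)^2}\tau+(1+q\cdot k)\ln(q+k)^2 .
\]
After averaging and dividing by $\tau$, this is $1-\ln\tau+\tau/3$ for $\tau<1$, and $[1+\ln\tau+1/(3\tau)]/\tau$ for $\tau>1$. Its Mellin transform is $1/s^2+1/s+1/(2-s)$.

Adding the three parts, we find
\[
M_2=\frac1{3s}\left[\Psi(u)+\frac1{(1+u)^2}+\frac1{2-s}\right].
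\]
Together with Eq.~(\ref{M1}) this gives
\begin{equation}
M(u)=\frac{h(u)}{3u(1+u)} .
\label{M}
\end{equation}

{\it From the kernel to the sum rule.} The poles of $M$ show that $w=-\frac34+O(\tau\ln\tau)$ at small $\tau$ and $w=O(1/\tau)$ at large $\tau$. So Eq.~(\ref{amp}) needs an infrared regulator. With one in place, the amplitude is the coefficient function times the quark matrix element of $J^5_\mu$.

This matrix element does not depend on $Q$. At order $1/f$ the derivative of Eq.~(\ref{amp}) with respect to $\ln Q^2$, at fixed renormalization scale, is therefore the pure singlet part of $d\ln EJ_{SI}/d\ln Q^2$. In the derivative the regulator can be removed order by order in $a$. The Mellin transform of $-\tau w'$ is $-uM(u)$, which is regular for $|{\rm Re}\,u|<1$. Expanding $\bar a^2$, we obtain
\begin{align*}
\frac{d\ln(\widehat C_{SI}/C_{NS})}{d\ln Q^2}
&=C_FN\int\frac{d\tau}\tau\,(-\tau w')\,\bar a^2(\tau Q^2)\\
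&=C_F\sum_{n\ge0}(n+1)\,b^{n+1}a^{n+2}S_n^{PS}.
\end{align*}
Integration with $da/d\ln Q^2=-ba^2$ and $\widehat C_{SI}(0)=1$ proves Eq.~(\ref{main}).

{\it Conversion to $\Delta\Sigma(Q^2)$.} The large-$f$ limit of $\gamma$ was studied in Ref.~\cite{Gra}, and we claim no novelty for it. We derive it briefly in the scheme of Eq.~(\ref{anom}).

In $d=4-2\varepsilon$ dimensions the bubble chain is
\[
\frac1{\bar a(k^2)}=\left(\frac{k^2}{\mu^2}\right)^{\varepsilon}\left(\frac1a+\frac b\varepsilon\right)-\frac{bB(\varepsilon)}\varepsilon,
\qquad B=\frac{6\,\Gamma(1+\varepsilon)\Gamma^2(2-\varepsilon)}{\Gamma(4-2\varepsilon)} .
\]
The gluon operator in Eq.~(\ref{anom}) mixes with $\partial_\mu J^5_\mu$ through two chains attached to the quark line. The angular average and the measure supply the factor $(4/d)/\Gamma(2-\varepsilon)=2/\Gamma(3-\varepsilon)$. The ultraviolet part of the diagram is thus
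\[
\frac{2\kappa}{\Gamma(3-\varepsilon)}\int_{\mu^2}^\infty\frac{dk^2}{k^2}\left(\frac{k^2}{\mu^2}\right)^\varepsilon\bar a^2(k^2)
=\frac{2\kappa}{\Gamma(3-\varepsilon)}\,\frac{a\,\bar a(\mu^2)}{\varepsilon+ba},
\]
where $\kappa=-\frac34C_FN$ is the two-loop coefficient of $\gamma$ \cite{Kod}.

Order by order in $a$, the pole part is found by setting $\varepsilon=-ba$ everywhere except in the denominator $\varepsilon+ba$. At this point $\bar a(\mu^2)=a/B$, so the pole part is $\kappa a^2R(-ba)/(\varepsilon+ba)$. The mixing counterterm $\frac14NaZ_{GJ}$ cancels it. One has $\gamma=\frac14Na\,\gamma_{GJ}$ \cite{Lar93,CC}, and at this order $\gamma_{GJ}$ is $-a\,d/da$ of the simple pole of $Z_{GJ}$. It follows that
\[
\gamma=\kappa a^2\frac d{da}\left[aR(-ba)\right],\qquad
\int_0^a\frac\gamma\beta\,da'=-\tfrac94C_Fa\,R(-ba).
\]
This proves Eq.~(\ref{ms}). It also reproduces the leading-$f$ terms of $\gamma$ through five loops in Eq.~(12) of Ref.~\cite{CC}.

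\vspace*{4mm}
{\bf 5. Singlet DIS vs. current correlators}

The question of a Crewther relation for the singlet axial current was raised in Ref.~\cite{Kat96}. There the product of $C_{SI}$ with the singlet axial Adler function was considered. This product changes under a finite renormalization $J^5\to Z(a)J^5$. The logarithmic slope of $EJ_{SI}$ does not, and it is the slope that enters our relation.

Write the Euclidean correlator of two currents $J^5$ as
\[
(q^2\delta_{\mu\nu}-q_\mu q_\nu)\,\Pi_T+q_\mu q_\nu\,\Pi_L .
\]
Let $D_T$ and $D_L$ be the derivatives $\partial\Pi_{T,L}/\partial\ln Q^2$ at $\mu=Q$, with a common normalization such that $D_T=1+O(a)$. The function $D_T$ enters the hadronic width of the $Z$ boson. By Eq.~(\ref{anom}), $D_L$ is given by the pseudoscalar gluonium correlator.

Our second result is that, to all orders,
\begin{equation}
\gamma(a)\,(D_T+D_L)=D_L+\beta(a)K(a).
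\label{rel}
\end{equation}
Here $K$ is a power series in $a$ whose coefficients are polynomials in $f$ and in the colour invariants, with no inverse powers of $\beta_0$. Since $d\ln EJ_{SI}/d\ln Q^2=\gamma+\beta\,d\ln C_{SI}/da$, an equivalent form is
\begin{equation}
\frac{d\ln EJ_{SI}}{d\ln Q^2}=\frac{D_L}{D_T+D_L}+\beta(a)\widetilde K(a),
\label{slope}
\end{equation}
where $\widetilde K$ is a series of the same kind.

In an exactly conformal theory it is well known that the two-point function of the divergence of a current fixes its anomalous dimension \cite{Ans}. We combine this idea with the Ward-identity approach to the non-singlet relation \cite{Cr,BKM}. The three-point function with the anomalous current was discussed in a similar spirit in Ref.~\cite{ps}. To our knowledge, Eqs.~(\ref{rel}) and (\ref{slope}) have not been given before.

{\it Derivation.} We use the operator product expansion and the trace anomaly \cite{CDJ}. In correlators of gauge-invariant operators at separated points, the symmetric energy-momentum tensor is finite and conserved, and
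\[
\theta_{\mu\mu}=\frac{\beta(a)}{2a}\,[G^2].
\]
Write $A\equiv A'$ if $A-A'$ is $\beta(a)/a$ times a finite series with coefficients polynomial in $f$ and in the colour invariants. Let $W_{\mu\nu}(x)$ be $\langle J^5_\mu(x)J^5_\nu(0)\rangle$ divided by the number of quark flavours and colours.

For a conformal Killing vector $\xi$, with $\partial_\mu\xi_\nu+\partial_\nu\xi_\mu=2\lambda\delta_{\mu\nu}$, one has
\[
\partial_\mu(\xi_\nu\theta_{\mu\nu})=\lambda\theta_{\mu\mu}.
\]
Insert this identity at a point $y$ into $W$, and integrate over the exterior of two small balls of radius $r$ around $x$ and $0$. No gauge-invariant operator except the unit has dimension below three. The three-point function therefore falls at least as $|y|^{-7}$, up to logarithms. So the integral converges, and there is no flux at infinity. The total flux through the two spheres is then $\equiv0$.

Expand this flux in powers of $r$ and $\ln\mu r$, and keep the terms independent of $r$. Near $x$ the field $\xi$ is the sum of a translation, a rotation, a dilatation with parameter $\lambda(x)$, and a quadratic term. The first two act on $J^5_\mu$ in the usual way. The dilatation produces a gauge-invariant singlet axial vector of dimension three. This can only be $\lambda(x)\eta(a)J^5_\mu$, for some series $\eta(a)$. The quadratic term would produce a gauge-invariant operator of dimension two, and there is none. The same holds at the origin.

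Thus, modulo $\beta/a$, $W$ obeys the conformal Ward identities of a primary vector of dimension $\eta$. The renormalization-group equation gives $\partial W/\partial\ln\mu^2\equiv2\gamma W$. Comparison with the dilatation identity gives $\eta\equiv3-2\gamma$. The special conformal identity then fixes the tensor structure:
\[
W_{\mu\nu}\equiv c(a)\,\frac{(\mu^2x^2)^{2\gamma}}{x^6}\left(\delta_{\mu\nu}-\frac{2x_\mu x_\nu}{x^2}\right).
\]
Next we use
\[
\frac1{x^{2\eta}}\left(\delta_{\mu\nu}-\frac{2x_\mu x_\nu}{x^2}\right)
=\frac{(\eta-1)\delta_{\mu\nu}\partial^2-2(\eta-2)\partial_\mu\partial_\nu}{4\eta(\eta-1)(\eta-2)}\;\frac1{x^{2\eta-2}} ,
\]
in which the denominator is an invertible power series. After the Fourier transform, $\Pi_T$ and $\Pi_L$ are the same scalar function multiplied by $\eta-1\equiv2(1-\gamma)$ and by $3-\eta\equiv2\gamma$, respectively. This holds up to contact terms, which drop out of $D_{T,L}$.

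Hence $\gamma(D_T+D_L)-D_L=(\beta/a)K'(a)$ for some series $K'$ of the stated kind. The left-hand side is $O(a^2)$, so $K'(0)=0$. This proves Eq.~(\ref{rel}).

{\it Comparison with known results.} Put $\gamma=-\frac34C_FNa^2\,\hat\gamma$. The four-loop result \cite{CC} is
\begin{align*}
\hat\gamma={}&1+\left(\tfrac{71}{36}C_A-\tfrac34C_F-\tfrac19N\right)a
+\Big[\tfrac{1607}{576}C_A^2-\tfrac{461}{192}C_AC_F+\tfrac{21}{32}C_F^2\\
&+\left(\tfrac{41}{72}-3\zeta_3\right)C_AN-\left(\tfrac{107}{48}-3\zeta_3\right)C_FN-\tfrac{13}{36}N^2\Big]a^2+\dots
\end{align*}
The gluonium correlator \cite{Zol} gives $D_L=-\frac34C_FNa^2D_G$, with
\begin{align*}
D_G={}&1+\left(\tfrac{97}{12}C_A-\tfrac73N\right)a
+\Big[\left(\tfrac{51959}{864}-\tfrac{55}8\zeta_3\right)C_A^2\\
&-\left(\tfrac{3793}{108}+\tfrac12\zeta_3\right)C_AN-\left(\tfrac{107}{12}-3\zeta_3\right)C_FN+\tfrac{251}{54}N^2\Big]a^2+\dots
\end{align*}
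The transverse function is
\begin{align*}
D_T=1+\tfrac34C_Fa+\Big[&-\tfrac3{32}C_F^2+\left(\tfrac{123}{32}-\tfrac{11}4\zeta_3\right)C_AC_F\\
&-\left(\tfrac{11}8-\zeta_3\right)C_FN-\tfrac{31}8C_FN\Big]a^2+\dots
\end{align*}
All its terms but the last are those of the non-singlet Adler function \cite{BCK}. The last term equals $-\frac{31}{12}fa^2$ for $SU(3)$. It follows from the singlet correction $a^2[-\frac{37}{12}+\ln(m_Z^2/m_t^2)]$ to $Z$ decay \cite{KK}. One removes the top quark by adding twice its matching coefficient, which in the present scheme is $a^2[\frac14-\frac12\ln(\mu^2/m_t^2)]$ \cite{CCN}.

Eq.~(\ref{rel}) requires $Y=D_G-\hat\gamma(D_T+D_L)$ to be divisible by $\beta/a$. Substitution gives
\begin{align*}
Y={}&\left(\tfrac{55}9C_A-\tfrac{20}9N\right)a
+\Big[\left(\tfrac{99097}{1728}-\tfrac{55}8\zeta_3\right)C_A^2-\left(\tfrac{187}{64}-\tfrac{11}4\zeta_3\right)C_AC_F\\
&-\left(\tfrac{7709}{216}-\tfrac52\zeta_3\right)C_AN-\left(\tfrac{29}{48}+\zeta_3\right)C_FN+\tfrac{541}{108}N^2\Big]a^2+\dots
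\end{align*}
This does factorize, as $Y=(\beta_0a+\beta_1a^2)\,k(a)+O(a^3)$ with
\begin{equation}
k=\tfrac{20}3+\left[\left(\tfrac{8267}{144}-\tfrac{15}2\zeta_3\right)C_A-\left(\tfrac{51}{16}-3\zeta_3\right)C_F-\tfrac{541}{36}N\right]a .
\end{equation}
Thus $K=-\frac34C_FNa\,k(a)+O(a^3)$. The three orders of $Y$ allow $1+3+6$ colour structures, while $k$ has only four coefficients. The six resulting conditions, which link independent calculations, are all satisfied.

{\it A six-loop consequence.} At $f=0$ both $\gamma$ and $D_L$ vanish, while $\beta$ does not. So $K$ is divisible by $N$. Keep in Eq.~(\ref{rel}) only the terms with colour factors $NC_F^n$. The product $\beta K$ has no such terms, and $D_G$ reduces to 1. The function $D_T$ reduces to the inverse of the series (\ref{qu}). Hence, to all orders,
\begin{equation}
\gamma(a)\big|_{NC_F^n}=-\tfrac34C_FNa^2\;C_{NS}(a)\big|_{C_F^n}.
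\end{equation}
This part of the singlet anomalous dimension is therefore given by the Bjorken SR two loops lower. The formula reproduces the known terms, including the five-loop one, $\frac9{512}NC_F^4a^5$ \cite{CC}. At six loops it gives the new term
\begin{equation}
\left(\tfrac{14469}{8192}+\tfrac9{32}\zeta_3\right)NC_F^5\,a^6 .
\end{equation}

The terms of $c_4$ left open in Section 3 enter Eq.~(\ref{slope}) only through $\widetilde K$, so the relation does not determine them. Eq.~(\ref{new}) provides an exact check for a future direct four-loop calculation of the sum rule.

\end{document}
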